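# Gradient estimates and existence beyond the duality pairing for doubly nonlinear parabolic problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the monotone nonlinearities $\beta$ for which $\partial_t\beta(u)-\Delta_pu=\operatorname{div}F$ admits a gradient estimate in $L^q$ for some $q\neq p$. If $1<p\le n$, this happens exactly when $\beta$ is quasisymmetric. If $p>n$, it always happens. The estimate then holds for all $q$ near $p$. For quasisymmetric $\beta$ we prove it for very weak solutions of systems with measurable coefficients, and we construct very weak solutions for all data slightly below the duality exponent. This covers porous medium, fast diffusion and Trudinger systems with no restriction on the exponents. For the Stefan problem with $p\le n$, the estimate fails for every $q\ne p$.

## 1. Introduction

The subject of this paper is the problem
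$$
\begin{cases}
\partial_tb-\operatorname{div}\mathcal A(x,t,\nabla u)=0,\quad b\in\beta(u)&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\partial\Omega\times(0,\infty),\\
b=0&\text{on }\Omega\times\{0\},
\end{cases}\tag{1.1}
$$
where $\beta$ is the subdifferential of a convex function. The *model problem* is $\mathcal A=|\xi|^{p-2}\xi+F$. Testing with $u$ gives, for $q=p$,
$$
\iint|\nabla u|^q\,dz\le C\iint|F|^{\frac q{p-1}}\,dz.\tag{1.2}
$$
For $q<p$ the solution is no longer an admissible test function, and both (1.2) and solvability are in question. We find all $\beta$ for which (1.2) holds at some exponent other than $p$.

### 1.1. Discussion about the a priori estimate

The elliptic theory below $p$ is due to Iwaniec and Sbordone [IS] and Lewis [L2]. It does not reach all $q>\max\{1,p-1\}$, see [CT, S]. For $\beta(u)=u$, Kinnunen and Lewis proved higher integrability [KL1] and introduced the parabolic Lipschitz truncation to treat very weak solutions [KL2]. Adimurthi, Byun and Kim [ABK1] used it to obtain global estimates with nonzero boundary data. See also the recent work [KK].

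For $\beta(u)=|u|^{k-1}u$, higher integrability was obtained in [GS, BDKoS, BDKiS, MSSS, MSS, Li], in various ranges of $k$ and $p$. These papers concern weak solutions and exponents above $p$. We know of no published estimate below $p$ for nonlinear $\beta$.

The main obstacle is the following. If $\beta$ grows quickly, a tall and narrow spike of $u$ can carry most of the mass of $\beta(u)$ and still contribute little to $\|\nabla u\|_{L^q}$. The equation controls averages of $\beta(u)$, and these then say nothing about $u$.

We overcome this by giving up the Lipschitz bound on the truncation. Our test function $v$ equals $u$ where a maximal function $g$ is at most $\lambda$. Elsewhere it only satisfies $|\nabla v|\le C\lambda^\theta g^{1-\theta}$ for a small $\theta>0$. This freedom allows $v$ to move slowly in time on the spikes. The construction uses the level sets of $g$ at all heights $2^j\lambda$, two-point inequalities in the manner of Hajłasz [H1], and McShane's extension formula. It needs no Whitney covering.

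### 1.2. Discussion about existence

Very weak solutions of elliptic systems with divergence data were constructed by Bulíček and Schwarzacher [BS]. In the parabolic case with $\beta(u)=u$, the paper [BBS] treats $p=2$, and [ABK1] gives a partial result for the homogeneous problem. The paper [ABK2] treats $p>2n/(n+2)$ with coefficients of small oscillation in Reifenberg flat domains.

We prove existence for every quasisymmetric $\beta$, every $p>1$ and every monotone $\mathcal A$ with measurable coefficients. As in [BS], a Muckenhoupt weight restores the duality. Here it is applied to the Young measure of the approximations.

### 1.3. Discussion about the necessity of quasisymmetry

If $\beta$ is not quasisymmetric, it is almost flat on an interval next to which it rises steeply. Tiny balls can then store and release mass, while the medium around them stores none. We arrange such balls near the critical capacity density, as in [CM]. For $q<p$ they produce a large-scale gradient at almost no cost in $F$. For $q>p$ they concentrate the gradient.

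### 1.4. Outline of the paper

Section 2 contains the assumptions and Section 3 the results. Section 4 collects three lemmas. The a priori estimate is proved in Section 5, existence in Section 6, and the counterexample is given in Section 7.

## 2. Preliminaries

Throughout, $n\ge2$, $1<p<\infty$, $\Omega\subset\mathbb R^n$ is bounded and open, $\Omega_T=\Omega\times(0,T)$, $z=(x,t)$, and $u$ takes values in $\mathbb R^N$. The operators $M_x$ and $M_t$ are the uncentred maximal operators in $x$ and in $t$.

### 2.1. Structural assumptions

**Assumptions on $\mathcal A$.** The field $\mathcal A$ is a Carathéodory function. For constants $0<c_0\le c_1$ and a function $h\ge0$,
$$
\mathcal A(z,\xi)\cdot\xi\ge c_0|\xi|^p-h(z)^p,\qquad|\mathcal A(z,\xi)|\le c_1|\xi|^{p-1}+h(z)^{p-1}.\tag{2.1}
$$
In the model problem, $h=C|F|^{1/(p-1)}$.

**Assumptions on $\partial\Omega$.** As in [ABK1], the complement of $\Omega$ is uniformly $p$-thick. This holds for Lipschitz domains. We use only the following consequence [L1, H2, KM]: there is $s_0\in(1,p)$ such that, for $s\ge s_0$ and $w\in W^{1,s}_0(\Omega)$,
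$$
|w|\le C\operatorname{dist}(\cdot,\Omega^c)\,\big(M_x|\nabla w|^s\big)^{1/s}\quad\text{a.e.}\tag{2.2}
$$

**Assumptions on $\beta$.** We take $\beta=\partial\Phi$, where $\Phi:\mathbb R^N\to[0,\infty)$ is convex, $\Phi(0)=0$ and $\Phi\not\equiv0$. We say that $\beta$ satisfies **(Q)** if it is single valued and there are $L\ge1$ and $0<\alpha\le1\le r$ such that, for all $a,y$ and $y'\ne0$,
$$
|\beta(a+y)-\beta(a)|\le L\max\Big\{\Big(\tfrac{|y|}{|y'|}\Big)^\alpha,\Big(\tfrac{|y|}{|y'|}\Big)^r\Big\}\,\big(\beta(a+y')-\beta(a)\big)\cdot\tfrac{y'}{|y'|}.
$$
The map $|u|^{k-1}u$ satisfies (Q) for every $k>0$ and every $N$. For $N=1$, condition (Q) holds exactly when $\beta$ is *quasisymmetric*, that is, when $d\beta$ is a doubling measure [He]. Such a $\beta$ may be purely singular. The Stefan graph $u+\operatorname{sign}u$ and the functions $u_+$, $e^u-1$ and $\arctan u$ are not quasisymmetric.

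Under (Q), set
$$
m(a,k)=\sup_{|y|\le k}|\beta(a+y)-\beta(a)|,\qquad e(a,k)=\int_0^km(a,k')\,dk'.
$$
The function $m$ is continuous, and positive for $k>0$. From (Q), the bound $m(a,k)\le2m(a',k+|a-a'|)$, and the convexity of $e(a,\cdot)$, we get
$$
m(a,\tau k)\le L\max\{\tau^\alpha,\tau^r\}\,m(a,k),\qquad m(a,k)\approx m(a',k)\ \text{ if }|a-a'|\le Ck,\tag{2.3}
$$
$$
e(a,k+k')\ge e(a,k)+k'm(a,k),\qquad\tau e(a,k)\le e(a,\tau k)\le L\tau^{r+1}e(a,k)\ \text{ for }\tau\ge1.\tag{2.4}
$$
Moreover,
$$
e(a,k)\approx k\,m(a,k),\qquad m(a,|a-a'|)\approx|\beta(a)-\beta(a')|,\qquad\Phi(a)\approx\Phi^*(\beta(a))\approx e(0,|a|).\tag{2.5}
$$

### 2.2. Notion of solution

**Definition 2.1.** Let $q>\max\{1,p-1\}$ and $h\in L^q(\Omega_\infty)$. A pair $(u,b)$ is a *very weak solution with exponent $q$* of (1.1) if

- $u\in L^q(0,\infty;W_0^{1,q}(\Omega))$, $b\in L^1(\Omega_T)$ for all finite $T$, and $b\in\beta(u)$ a.e.;
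- $\partial_tb=\operatorname{div}G$ in $\mathcal D'(\Omega\times\mathbb R)$, where $G=\mathcal A(\cdot,\nabla u)$, and $b$ and $G$ are extended by zero to $t\le0$.

If $q=p$, we call it a *weak solution*.

Fix $\theta=1/(2r)$ and $s\in(\max\{s_0,p-\theta\},p)$. Then $r\theta\le p-\theta<s$. When $N=1$, $p>n$ and (Q) is not assumed, we take $\theta=1/2$ and also require $s>n$. The number $\varepsilon_0\le(p-s)/4$ will be chosen small. Except in Section 7, constants $C$ depend only on $n,N,p,c_0,c_1,L,\alpha,r,s$ and the constant in (2.2).

### 2.3. Some results about maximal functions

Put $\mathcal Mf=(M_tM_x|f|^s)^{1/s}$. Call $\omega:(0,\infty)\to(0,\infty)$ *admissible* if it is monotone and locally Lipschitz with $|\lambda\omega'(\lambda)|\le\varepsilon_0\omega(\lambda)$, and write $\Psi(\lambda)=\lambda^p\omega(\lambda)$. For $0<\xi\le\gamma$, the ratio $\omega(\xi)/\omega(\gamma)$ lies between $(\xi/\gamma)^{\varepsilon_0}$ and its inverse. Hence
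$$
\begin{gathered}
\Psi(\xi)\le\omega(\gamma)\xi^p+\varepsilon_0\Psi(\gamma),\qquad\omega(\gamma)\xi^p\le2\Psi(\xi)+\varepsilon_0\Psi(\gamma),\\
\gamma^{p-\theta}\int_0^\gamma\lambda^\theta|\omega'(\lambda)|\,d\lambda\le C\varepsilon_0\Psi(\gamma).
\end{gathered}\tag{2.6}
$$
The first inequality is Young's. For the second, treat $\xi\le\varepsilon_0\gamma$ and $\xi>\varepsilon_0\gamma$ separately.

**Lemma 2.2.** *For all admissible $\omega$ and all $f$,*
$$
\iint W\,\Psi(\mathcal Mf)\le C\iint W\,\Psi(|f|)\tag{2.7}
$$
*holds with $W=1$. If $0\le\mathsf k\in L^q(\mathbb R^{n+1})$ with $p-\varepsilon_0<q<p$, it also holds for a weight $0<W\le1$ with $\iint W\mathsf k^p<\infty$. The constant does not depend on $\mathsf k$, $\omega$ or $\varepsilon_0$.*

*Proof.* We use Rubio de Francia's iteration. Let $C_2$ bound the norm of $\mathcal S=M_x+M_t$ on $L^{q/s}$, and put
$$
R=\sum_{j\ge0}(2C_2)^{-j}\mathcal S^j(\mathsf k^s),\qquad W=(1+R)^{-(p-q)/s}.
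$$
Then $W\mathsf k^p\le\mathsf k^q$, and $1+R$ is an $A_1$ weight in $x$ and in $t$ separately. Let $s_1=(s+p)/2$. Since $1+(p-q)/s\le s_1/s$, the weight $W$ is in $A_{s_1/s}$ in each variable, with controlled constants. By Muckenhoupt's theorem, $\mathcal M$ is bounded on $L^{s_1}(W)$. Splitting $f$ at height $\lambda/2$ gives
$$
\iint_{\{\mathcal Mf>\lambda\}}W\le C\lambda^{-s_1}\iint_{\{|f|>\lambda/2\}}W|f|^{s_1}.
$$
Integrate against $\Psi'(\lambda)$ and use that $\lambda^{\varepsilon_0-p}\Psi(\lambda)$ is nondecreasing. The case $W=1$ corresponds to $\mathsf k=0$. ∎

## 3. Main Theorems

**Theorem 3.1 (Characterization).** *Let $N=1$. For the model problem, the following are equivalent.*

1. *Either $p>n$, or $\beta$ is quasisymmetric.*
2. *There is $\varepsilon_0>0$ such that (1.2) holds for all $|q-p|<\varepsilon_0$ and all weak solutions.*
3. *For some $q\ne p$ with $q>\max\{1,p-1\}$, there is $C$ such that all weak solutions satisfy $\iint|\nabla u|^q\le C\big(1+\iint|F|^{q/(p-1)}\big)$.*

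This follows from Theorems 3.2 and 3.4.

**Theorem 3.2 (A priori estimate).** *Assume (Q), or assume $N=1$ and $p>n$. There are $\varepsilon_0>0$ and $C$ such that every very weak solution with exponent $q_0\in(p-\varepsilon_0,p]$ satisfies*
$$
\iint_{\Omega_\infty}|\nabla u|^q\,dz\le C\iint_{\Omega_\infty}h^q\,dz\qquad\text{whenever }|q-p|<\varepsilon_0.
$$

**Theorem 3.3 (Existence).** *Assume (Q), and let $\mathcal A(z,\cdot)$ be monotone. If $p-\varepsilon_0<q<p$ and $h\in L^q(\Omega_\infty)$, then (1.1) has a very weak solution with exponent $q$.*

**Theorem 3.4 (Failure).** *Let $N=1$ and $p\le n$, and suppose that $\beta$ is not quasisymmetric. Let $q\neq p$, $q>\max\{1,p-1\}$ and $C>0$. Then the model problem has a Lipschitz solution $(u,b)$ with compact support in $\Omega_\infty$, with $F$ in every $L^\gamma$, $1\le\gamma<\infty$, such that*
$$
\iint|\nabla u|^q\,dz>C\Big(1+\iint|F|^{\frac q{p-1}}\,dz\Big).
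$$

**Remark 3.5.** A problem on $(0,T)$ is solved by setting $\mathcal A=c_0|\xi|^{p-2}\xi$ for $t>T$. For $\beta(u)=u$, boundary data $w$ with $w_t=\operatorname{div}\vec w$, as in [ABK1], are removed by passing to $u-w$ and $\mathcal A(z,\xi+\nabla w)-\vec w$. For nonlinear $\beta$ we treat zero boundary and initial data only. We do not address uniqueness or the best value of $\varepsilon_0$. Theorem 3.4 concerns estimates with matching exponents on the two sides, and says nothing about the case $F=0$.

## 4. Some auxiliary lemmas

Condition (Q) is in force in this section.

### 4.1. A chain rule

**Lemma 4.1.** *Let $T<\infty$, $1<\sigma<\infty$, $b\in L^1(\Omega_T)$, $G\in L^{\sigma'}(\Omega_T)$ and $v\in L^\sigma(0,T;W^{1,\sigma}_0(\Omega))$, all extended by zero to $t\le0$. Let $\partial_tb=\operatorname{div}G$ for $t<T$. Suppose there are $0\le\mathsf w,\mathsf e\in L^1(\Omega\times(-\infty,T))$ such that, for a.e. $z=(x,t)$ and $\hat z=(x,\hat t)$,*
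$$
|b(z)||v(\hat z)|+\Phi(v(z))\le\mathsf w(z)+\mathsf w(\hat z),\qquad|b(z)-\beta(v(z))|\,|v(\hat z)-v(z)|\le|t-\hat t|\big(\mathsf e(z)+\mathsf e(\hat z)\big).
$$
*Then, for $0\le\eta\in C_c^\infty(\mathbb R^n\times(-\infty,T))$,*
$$
\Big|\iint G\cdot\nabla(\eta v)-\big(b\cdot v-\Phi(v)\big)\partial_t\eta\Big|\le2\iint\eta\,\mathsf e.\tag{4.1}
$$

*Proof.* By Fatou's lemma, $|b||v|\in L^1$. For a.e. $t$ and $t'$,
$$
\int_\Omega(b(t')-b(t))\cdot\phi=-\int_t^{t'}\!\!\int_\Omega G\cdot\nabla\phi\tag{4.2}
$$
holds for bounded $\phi\in W^{1,\sigma}_0$. By truncating components, it also holds for $\phi=(\eta v)(t)$. Take $t'=t+\tau$ and integrate in $t$. With $G_\tau$ the Steklov average,
$$
-\iint G_\tau\cdot\nabla(\eta v)=\iint b(t)\cdot v(t-\tau)\frac{\eta(t-\tau)-\eta(t)}\tau+\iint\eta(t)\,b(t)\cdot\frac{v(t-\tau)-v(t)}\tau.
$$
By Vitali's theorem, the first term on the right tends to $-\iint b\cdot v\,\partial_t\eta$ as $\tau\to0$. In the second, write $b=\beta(v)+(b-\beta(v))$ and use
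$$
\beta(v(t))\cdot\big(v(t-\tau)-v(t)\big)\le\Phi(v(t-\tau))-\Phi(v(t)).
$$
Letting $\tau\downarrow0$ and $\tau\uparrow0$ gives the two halves of (4.1). ∎

### 4.2. Weak solutions

**Lemma 4.2.** *If $\mathcal A$ is monotone and $h\in L^p(\Omega_\infty)$, then (1.1) has a weak solution.*

*Proof.* We follow Alt and Luckhaus [AL]. Let $X$ be the intersection of $W^{1,p}_0$ with the Orlicz space of $e(0,\cdot)$. It is reflexive by (2.3). Put $u^0=0$ and $I_j=((j-1)\delta,j\delta]$. The Browder–Minty theorem gives $u^j\in X$ with
$$
\beta(u^j)-\beta(u^{j-1})=\operatorname{div}\int_{I_j}\mathcal A(\cdot,t,\nabla u^j)\,dt.
$$
Set $u_\delta=u^j$ on $I_j$, $b_\delta=\beta(u_\delta)$ and $G_\delta=\mathcal A(\cdot,\nabla u_\delta)$. Testing with $u^j$ gives
$$
\int_\Omega\Phi^*(b_\delta(j\delta))+\int_0^{j\delta}\!\!\int_\Omega G_\delta\cdot\nabla u_\delta\le0.
$$
So $\nabla u_\delta$ is bounded in $L^p$, and $\Phi^*(b_\delta)$ is bounded in $L^\infty_tL^1_x$. Testing with $u^{j+l}-u^j$ gives
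$$
\iint\big(b_\delta(t+\tau)-b_\delta(t)\big)\cdot\big(u_\delta(t+\tau)-u_\delta(t)\big)\le C\tau.
$$
Since $\beta$ is strictly monotone, the Kolmogorov–Riesz theorem applies. Along a subsequence, $u_\delta\to u$ a.e., $b_\delta\to b=\beta(u)$ in each $L^1(\Omega_T)$, and $G_\delta\rightharpoonup\bar G$. By Fatou's lemma, and Lemma 4.1 with $v=u$ and $\mathsf e=0$, for a.e. $t$,
$$
\limsup\int_0^t\!\!\int_\Omega G_\delta\cdot\nabla u_\delta\le-\int_\Omega\Phi^*(b(t))=\int_0^t\!\!\int_\Omega\bar G\cdot\nabla u.
$$
Minty's argument gives $\bar G=\mathcal A(\cdot,\nabla u)$. ∎

### 4.3. Crucial lemma

Let $0<T\le\infty$, and let $u$ be a very weak solution with an exponent larger than $s$. Put
$$
f=(|\nabla u|+h)\chi_{\Omega_T},\qquad g=C_1\mathcal Mf\ \text{ in }\Omega_T,
$$
where $C_1\ge1$ is fixed below. Set $u=0$ and $g=0$ on the rest of $\mathbb R^n\times(-\infty,T)$.

**Lemma 4.3.** *There are $C_1$ and a set $Z\subset\mathbb R^n\times(-\infty,T)$ of full measure, containing all points outside $\Omega_T$, on which $g$ is finite and the following holds. If $z,z'\in Z$ and $\Lambda\ge\max\{g(z),g(z')\}$, then*
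$$
|u(z)-u(z')|\le\Lambda|x-x'|\qquad\text{or}\qquad e\big(u(z),|u(z)-u(z')|\big)\le\Lambda^p|t-t'|.\tag{4.3}
$$

*Proof.* Remove a null set from $\Omega_T$ so that, at the remaining points, $x$ is a Lebesgue point of $u(t)$, (2.2) holds, $(M_xf^s)^{1/s}\le\mathcal Mf<\infty$, and $t$ is admissible in (4.2). If one of $x,x'$ lies outside $\Omega$, then (2.2) gives the first alternative. By (2.3) the claim is symmetric up to a change of $C_1$. So we may assume $z\in\Omega_T$ and $x'\in\Omega$.

Write $a=u(z)$, $a'=u(z')$, $k=|a-a'|>0$ and $\Lambda_*=\Lambda/C_1$. Let $\ell=k/(K\Lambda_*)$ and $B=B_\ell(x)$, with $K$ a large constant and $C_1\ge K$. If $x'\notin B$, the first alternative holds, so assume $x'\in B$. Then $2\bar B\subset\Omega$, since otherwise (2.2) gives $k\le C\Lambda_*\ell=Ck/K$.

*Step 1: a cut-off that avoids the spikes.* Put
$$
\phi=1+\Lambda_*^{-1}M_x\big((|\nabla u(t)|+|\nabla u(t')|)\chi_{2B}\big),\qquad\text{so that}\quad\int_{2B}\phi^s\le C\ell^n.
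$$
For $y,y'\in2B$ outside a null set, the usual pointwise inequality [H1] gives
$$
|u(y,t)-u(y',t)|\le C\Lambda_*|y-y'|\big(\phi(y)+\phi(y')\big),\qquad|u(y,t)-a|\le C\Lambda_*\ell\,\phi(y).
$$
The same holds for $t'$ and $a'$. Let $F_j$ be the set of such points with $\phi\le2^j$. Fix a constant $j_0$ with $|2B\setminus F_{j_0}|\le|B|/2$, and put
$$
\psi=\ell^{-1}\sup_{j\ge j_0}2^{j(1-\theta)}\operatorname{dist}(\cdot,F_j),\qquad\zeta=(1-\psi)_+\,\chi.
$$
Here $\chi$ is a standard cut-off between $B$ and $2B$. On $F_J$ only the terms with $j<J$ are nonzero. Hence $\zeta\in W_0^{1,s/(1-\theta)}(2B)$ and $|\nabla\zeta|\le C\phi^{1-\theta}/\ell$. Also $\int\zeta\ge|B|/2$.

Suppose $\zeta(y)>0$, and let $J\ge j_0$ be the first index with $y\in F_J$. There are $y_j\in F_j$ with $|y-y_j|<2^{-j(1-\theta)}\ell$ and $y_J=y$. Summing along this chain gives
$$
|u(y,t)-a|+|u(y,t')-a'|\le C\Lambda_*\ell\,\phi(y)^\theta.
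$$

*Step 2: testing.* By Step 1, (2.3), (2.5) and $r\theta\le s$,
$$
\int\zeta\big(|b(t)-\beta(a)|+|b(t')-\beta(a')|\big)\le C\ell^n\big(m(a,k/K)+m(a',k/K)\big)\le CK^{-\alpha}\ell^n|\beta(a)-\beta(a')|.
$$
The mean of $f^s$ over $2B$ and the times between $t$ and $t'$ is at most $\Lambda_*^s$. Since $(p-1)+(1-\theta)\le s$, Hölder's inequality and (4.2) give
$$
\Big|\int\zeta\,(b(t)-b(t'))\Big|\le C\Lambda_*^{p-1}\ell^{n-1}|t-t'|.
$$
For large $K$ we conclude that $k|\beta(a)-\beta(a')|\le CK\Lambda_*^p|t-t'|$. By (2.5), this is the second alternative if $C_1$ is large. ∎

Taking $z'=(x,0)$, and then $x'\notin\Omega$, gives
$$
e(0,|u(z)|)\le t\,g(z)^p,\qquad|u(z)|\le g(z)\operatorname{dist}(x,\Omega^c)\qquad\text{in }\Omega_T.\tag{4.4}
$$

## 5. A priori estimates

**Proposition 5.1.** *In the setting of Lemma 4.3, for every $\lambda>0$ there is a measurable $v$ with $v=u$ on $\{g\le\lambda\}$ and the following properties. Let $z,\hat z\in Z$ and $\Lambda=\max\{\lambda,g(z),g(\hat z)\}$. If $t=\hat t$, then*
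$$
|v(z)-v(\hat z)|\le C\lambda^\theta\Lambda^{1-\theta}|x-\hat x|.\tag{5.1}
$$
*If $x=\hat x$, then*
$$
|b(z)-\beta(v(z))|\,|v(z)-v(\hat z)|\le C\lambda^\theta\Lambda^{p-\theta}|t-\hat t|,\tag{5.2}
$$
$$
|v(z)-v(\hat z)|\le Ck+\frac{C\Lambda^p|t-\hat t|}{m(v(z),k)}\quad\text{for all }k>0,\tag{5.3}
$$
$$
|b(z)||v(\hat z)|+\Phi(v(z))\le C\lambda^\theta\Lambda^{p-\theta}\max\{t,\hat t,0\}.\tag{5.4}
$$

The proof occupies Sections 5.1 and 5.2.

### 5.1. Construction of test function

Let $\Lambda_j=2^j\lambda$ and $E_j=\{z\in Z:g(z)\le\Lambda_j\}$ for $j\ge0$. Define
$$
\rho_j(z;z')=\min\big\{k\ge0:\ \Lambda_j|x-x'|\le k,\ \ \Lambda_j^p|t-t'|\le e(u(z'),k)\big\}.
$$
This function is $\Lambda_j$-Lipschitz in $x$. By (2.4), $\rho_{j+1}\le2^p\rho_j$, and for $\hat x=x$,
$$
\rho_j(\hat z;z')\le k+\frac{\Lambda_j^p|t-\hat t|}{m(u(z'),k)}\qquad\text{if }k\ge\rho_j(z;z'),\ k>0.\tag{5.5}
$$
There is also a constant $C_0$ such that
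$$
z',z''\in E_j,\quad\rho_j(z;z'),\,\rho_j(z;z'')\le k\qquad\Longrightarrow\qquad|u(z')-u(z'')|\le C_0k.\tag{5.6}
$$
Indeed, let $k'=|u(z')-u(z'')|>2k$. The first alternative of (4.3) fails for $z',z''$. Hence, by (2.3) and (2.4),
$$
e(u(z'),k')\le\Lambda_j^p|t'-t''|\le e(u(z'),k)+e(u(z''),k)\le C\frac k{k'}\,e(u(z'),k').
$$

Now put
$$
d_j(z)=\inf_{z'\in E_j}\rho_j(z;z'),\qquad H(z)=\sup_{j\ge0}2^{-j\theta}d_j(z).
$$
Only the indices with $\Lambda_j<g(z)$ contribute to $H(z)$. For each component $i$, define
$$
V^i(z,k)=\inf_{z'\in E_0}\big\{u^i(z')+2C_0\max\{k,\rho_0(z;z')\}\big\},\qquad v(z)=V(z,H(z)).
$$
The functions $d_j$ and $V^i(\cdot,k)$ are upper semicontinuous. Moreover $V^i$ is nondecreasing and $2C_0$-Lipschitz in $k$. So $v$ is measurable.

### 5.2. Bounds of $v$

Fix $z'\in E_0$ and let $k'=\max\{k,\rho_0(z;z')\}$. For any $z''\in E_0$, let $k''=\max\{k,\rho_0(z;z'')\}$. By (5.6), the value at $z''$ in the infimum is at least $u^i(z')-C_0k'+C_0k''$. Therefore
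$$
|V(z,k)-u(z')|\le C\max\{k,\rho_0(z;z')\}\qquad\text{for all }z'\in E_0.\tag{5.7}
$$
If $k>d_0(z)$, we can take $k'=k$, and the infimum may then be restricted to $\rho_0(z;z'')\le3k$.

By (5.7) with $z'=z$, we have $v=u$ on $E_0$. In what follows, $J\ge0$ is the first index with $\Lambda_J\ge\Lambda$.

**Proof of (5.1).** For $j\ge J$ we have $d_j(z)=d_j(\hat z)=0$. Hence $|H(z)-H(\hat z)|\le\lambda2^{J(1-\theta)}|x-\hat x|$. Since $V$ is $C\lambda$-Lipschitz in $x$, (5.1) follows.

**A chain estimate.** We claim that if $k>H(z)$, $z'\in E_j$ and $\rho_j(z;z')\le3\cdot2^{j\theta}k$, then
$$
|u(z')-v(z)|\le C2^{j\theta}k.\tag{5.8}
$$
For $l<j$ choose $z_l\in E_l$ with $\rho_l(z;z_l)\le2^{l\theta}k$, and put $z_j=z'$. By (5.6) at level $l+1$, we have $|u(z_l)-u(z_{l+1})|\le C2^{l\theta}k$. Summing and using (5.7) proves the claim. Taking $j=J$ and $z'=z$ gives
$$
|u(z)-v(z)|\le C2^{J\theta}H(z).\tag{5.9}
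$$

**Proof of (5.2) and (5.3).** Let $x=\hat x$, and put
$$
S(z,k)=\frac{\lambda^p\,2^{J(p-\theta)}\,|t-\hat t|}{m(v(z),2^{J\theta}k)}.
$$
We first show that, for $k\ge H(z)$ with $k>0$, and with $S=S(z,k)$,
$$
H(\hat z)\le k+CS,\qquad v^i(\hat z)\le V^i(z,k)+CS,\qquad|v(\hat z)-v(z)|\le C(k+S).\tag{5.10}
$$
By continuity in $k$, we may assume $k>H(z)$. If $j\le J$ and $z'$ is as in (5.8), then (2.3) gives
$$
m(u(z'),2^{j\theta}k)\ge c\,2^{-(J-j)r\theta}\,m(v(z),2^{J\theta}k).
$$
Since $r\theta\le p-\theta$, it follows from (5.5) that
$$
2^{-j\theta}\rho_j(\hat z;z')\le\max\{k,2^{-j\theta}\rho_j(z;z')\}+CS.\tag{5.11}
$$
Choosing $z'$ with $\rho_j(z;z')\le2^{j\theta}k$ for each $j\le J$ gives the first bound in (5.10). The second follows from the first and from (5.11) with $j=0$, because the infimum defining $V^i(z,k)$ may be restricted to $\rho_0\le3k$. For the third, apply (5.7) at $z$ and at $\hat z$ with one point $z'\in E_0$ such that $\rho_0(z;z')\le k$.

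Next let $H=H(z)>0$ and $S=S(z,H)$. We claim that
$$
|v(\hat z)-v(z)|\le CS.\tag{5.12}
$$
Let $\kappa\in(0,1)$ be a small constant. If $S\ge\kappa H$, this is the third bound in (5.10).

If $S<\kappa H$, that bound gives $|v(\hat z)-v(z)|\le CH$. By (2.3), $S(\hat z,k)\le CS$ for all $k\ge H/2$. Apply (5.10) with $z$ and $\hat z$ interchanged and $k=\max\{H(\hat z),H/2\}$. Its first bound gives $H\le k+C\kappa H$, which forces $k=H(\hat z)$ if $\kappa$ is small. Its second bound then reads $v^i(z)\le v^i(\hat z)+CS$. The opposite inequality is (5.10) with $k=H$. This proves (5.12).

By (5.9), $|b(z)-\beta(v(z))|\le Cm(v(z),2^{J\theta}H)$. Multiplying by (5.12) gives (5.2). If $H=0$, the left side of (5.2) vanishes. Finally, (5.3) follows from (5.10) if $k\ge H$, and from (5.12) if $k<H$.

**Proof of (5.4).** Define $U$ by $e(0,U)=\Lambda^p\max\{t,\hat t,0\}$. By (4.4), $|u(z)|\le U$. We have $v=0$ at nonpositive times, so let $t>0$. The point $z'=(x,0)$ lies in $E_0$. Since $\theta\le p/(r+1)$, (2.4) gives
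$$
\rho_j(z;z')\le C(\Lambda_j/\Lambda)^\theta U\qquad\text{for }j\le J.
$$
So $H(z)\le C(\lambda/\Lambda)^\theta U$, and by (5.7) the same bound holds for $|v(z)|$. It holds for $|v(\hat z)|$ in the same way. Now (5.4) follows from (2.5). ∎

### 5.3. Two crucial estimates on level sets

Under (Q), let $q_0>p-\varepsilon_0$ be the exponent of $u$, and let $\sigma=q_0/(1-\theta)$. By (5.1), $v(t)\in W^{1,\sigma}(\mathbb R^n)$ for a.e. $t$, and
$$
|\nabla v|+\frac{|v|}{\operatorname{dist}(x,\Omega^c)}\le C\lambda^\theta\max\{\lambda,g\}^{1-\theta}\quad\text{a.e. in }\Omega_T.\tag{5.13}
$$
Hence $v(t)\in W_0^{1,\sigma}(\Omega)$. Also $\nabla v=\nabla u$ a.e. on $\{g\le\lambda\}$, and $\sigma'<q_0/(p-1)$. The left side of (5.2) vanishes if $g(z)\le\lambda$. So Lemma 4.1 applies on finite time intervals, with
$$
\mathsf e=C\lambda^\theta g^{p-\theta}\chi_{\{g>\lambda\}}.\tag{5.14}
$$

**Proposition 5.2.** *Under the assumptions of Theorem 3.2, let $T=\infty$ and $g=C_1\mathcal Mf$. Then, for all $\lambda>0$,*
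$$
\iint_{\{g\le\lambda\}}G\cdot\nabla u\le C\lambda^\theta\iint_{\{g>\lambda\}}g^{p-\theta}.\tag{5.15}
$$
*If $q_0=p$, then also*
$$
\iint_{\{g>\lambda\}}G\cdot\nabla u\le C\lambda^\theta\iint_{\{g>\lambda\}}g^{p-\theta}.\tag{5.16}
$$

*Proof under (Q).* Use (4.1) with a cut-off $\eta$ that equals $1$ on $\Omega_R$, vanishes for $t\ge2R$, and satisfies $|\partial_t\eta|\le C/R$. By (4.4) and (5.4),
$$
|b\cdot v-\Phi(v)|\le Ct\,g^p\min\{1,\lambda/g\}^\theta\le Ct\,\lambda^{p-q_0}g^{q_0}.
$$
Since $g\in L^{q_0}$, the term with $\partial_t\eta$ tends to zero as $R\to\infty$. Together with (5.13), this gives (5.15) with an absolute value on the left. If $q_0=p$, letting $\lambda\to\infty$ yields $\iint G\cdot\nabla u=0$, and (5.16) follows.

*Proof for $N=1$ and $p>n$.* Let $K_\lambda$ be the set of $\lambda$-Lipschitz functions that vanish outside $\Omega$. Put
$$
Y_\lambda(t)=\sup_{\phi\in K_\lambda}\Big\{-\int_0^t\!\!\int_\Omega G\cdot\nabla\phi-\int_\Omega\Phi(\phi)\Big\}.
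$$
This function is nonnegative, nondecreasing in $\lambda$ and absolutely continuous in $t$, and $Y_\lambda(0)=0$. For a.e. $t$ it equals the maximum of $\int_\Omega(b(t)\phi-\Phi(\phi))$ over $K_\lambda$. If $v$ is any maximizer, then
$$
Y_\lambda(t')-Y_\lambda(t)\ge-\int_t^{t'}\!\!\int_\Omega G\cdot\nabla v\qquad\text{for all }t'.
$$
Hence $Y_\lambda'(t)=-\int_\Omega G(t)\cdot\nabla v$ for a.e. $t$.

Fix such a $t$. Since $s>n$, Morrey's inequality and a large choice of $C_1$ give $|u(x)-u(y)|\le\lambda|x-y|$ for all $x\in\mathbb R^n$ and all $y$ in a set $E$ of full measure in $\{g(\cdot,t)\le\lambda\}$. The envelopes
$$
\underline w=\sup_{y\in E}\big(u(y)-\lambda|\cdot-y|\big),\qquad\overline w=\inf_{y\in E}\big(u(y)+\lambda|\cdot-y|\big)
$$
satisfy $\underline w\le u\le\overline w$, with equality on $E$. The function $\max\{\underline w,\min\{v,\overline w\}\}$ belongs to $K_\lambda$ and lies between $v$ and $u$. The concave function $k\mapsto bk-\Phi(k)$ is maximal at $k=u$. So we have found a maximizer that equals $u$ on $E$. It follows that
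$$
\Big|Y_\lambda(t)+\int_0^t\!\!\int_{\{g\le\lambda\}}G\cdot\nabla u\Big|\le C\lambda\iint_{\{g>\lambda\}}g^{p-1}.
$$
Since $Y_\lambda\ge0$, this gives (5.15). For (5.16), compare the levels $\lambda$ and $\lambda'\to\infty$, and use $Y_{\lambda'}\ge Y_\lambda$. ∎

### 5.4. Proof of Theorem 3.2

We may assume $h\in L^q$. For $R>0$, let $\Psi(\lambda)=\min\{\lambda^q,R\lambda^{q_0}\}$. The corresponding $\omega$ is admissible, and $\iint\Psi(g)<\infty$.

If $q\le p$, then $\omega$ decreases to zero, and we integrate (5.15) against $-\omega'(\lambda)$. The only exception is $q=q_0=p$, where we let $\lambda\to\infty$ instead.

If $q>p$, then $h\in L^p$ by interpolation, and the case $q=p$ allows us to take $q_0=p$. Then $\omega$ increases from zero, and we integrate (5.16) against $\omega'(\lambda)$.

In all cases, Fubini's theorem and (2.6) give
$$
\iint\omega(g)\,G\cdot\nabla u\le C\varepsilon_0\iint\Psi(g).
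$$
By (2.1), (2.6) and (2.7),
$$
\iint\Psi(|\nabla u|)\le C\iint\Psi(h)+C\varepsilon_0\iint\Psi(g)\le C\iint\Psi(h)+C\varepsilon_0\iint\Psi(|\nabla u|).
$$
Choose $\varepsilon_0$ small, absorb the last term, and let $R\to\infty$. ∎

## 6. Proof of Theorem 3.3

Let $\mathcal A_j=\mathcal A$ on $\{h\le j,\ t\le j\}$, and $\mathcal A_j=c_0|\xi|^{p-2}\xi$ elsewhere. Lemma 4.2 gives weak solutions $u_j$. By Theorem 3.2, $\nabla u_j$ is bounded in $L^q(\Omega_\infty)$. We pass to subsequences freely, and assume $u_j\rightharpoonup u$ and $G_j\rightharpoonup\bar G$.

Fix $T<\infty$. Let $g_j=C_1\mathcal M\big((|\nabla u_j|+h)\chi_{\Omega_T}\big)$, which is bounded in $L^q$. For rational $\lambda>0$, let $v_j$ be given by Proposition 5.1.

**Step 1: compactness.** By (4.3) and (2.4), the function $u_j$ satisfies (5.3) as well. Where $g_j(z)$ and $g_j(\hat z)$ are bounded, so are $u_j$ and $v_j$, and (5.3) gives a modulus of continuity in time that is independent of $j$. Together with the gradient bounds, the Kolmogorov–Riesz theorem gives $u_j\to u$ and $v_j\to v$ in $L^1(\Omega_T)$ and a.e.

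By (4.4) and (2.3), $|b_j|\le C_T\big(1+g_j^{pr/(r+1)}\big)$, and $pr/(r+1)\le p-\theta<q$. So $b_j\to b=\beta(u)$ in $L^1(\Omega_T)$, and $\partial_tb=\operatorname{div}\bar G$. It remains to identify $\bar G$.

**Step 2: an inequality for the Young measure.** Let $\pi_z$ be the Young measure of $(\nabla u_j,g_j)$, in the variables $(\xi,\gamma)$, and write $\langle\cdot\rangle$ for the mean with respect to $\pi_z$. It represents the weak limits of equi-integrable Carathéodory expressions [B]. It is supported in $\{|\xi|+h\le\gamma\}$. We have $\nabla u=\langle\xi\rangle$, $\bar G=\langle\mathcal A(z,\xi)\rangle$ and $\langle\gamma^q\rangle\in L^1(\Omega_T)$.

Since $p-\theta<q$, the functions $G_j\cdot\nabla v_j$, the functions $\mathsf e_j$ from (5.14), and the majorants in (5.4) are equi-integrable. Let $P$ and $\bar{\mathsf e}$ be the weak limits of the first two. In (4.1) for $(b_j,G_j,v_j)$ we can pass to the limit, and $G\cdot\nabla v$ is then replaced by $P$.

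The two-point hypotheses of Lemma 4.1 also pass to the limit, because their left sides converge a.e. and their right sides converge weakly. So (4.1) holds for $(b,\bar G,v)$ with $\bar{\mathsf e}$. Subtracting the two inequalities gives
$$
|P-\bar G\cdot\nabla v|\le4\bar{\mathsf e}\quad\text{a.e.}
$$
Let $\chi$ be continuous with $\chi_{[0,1]}\le\chi\le\chi_{[0,2]}$. By (5.13),
$$
|G_j\cdot\nabla v_j-\chi(g_j/\lambda)\,G_j\cdot\nabla u_j|\le C\mathsf e_j,\qquad|\nabla v_j-\nabla u_j|\le Cg_j\chi_{\{g_j>\lambda\}}.
$$
Hence, for a.e. $z$ and all rational $\lambda>0$,
$$
\big\langle\chi(\gamma/\lambda)\,\mathcal A(z,\xi)\cdot\xi\big\rangle\le\bar G\cdot\nabla u+C|\bar G|\,\big\langle\gamma\chi_{\{\gamma\ge\lambda\}}\big\rangle+C\lambda^\theta\big\langle\gamma^{p-\theta}\chi_{\{\gamma\ge\lambda\}}\big\rangle.\tag{6.1}
$$

**Step 3: $\langle\gamma^p\rangle$ is finite a.e.** Put $\mathsf k=\langle\gamma^s\rangle^{1/s}\in L^q(\Omega_T)$. By (6.1) and (2.1),
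$$
\big\langle|\xi|^p\chi_{\{\gamma\le\lambda\}}\big\rangle\le C\mathsf k^p+C\lambda^\theta\big\langle\gamma^{p-\theta}\chi_{\{\gamma\ge\lambda\}}\big\rangle.
$$
By approximation from above, this holds for all real $\lambda>0$. Integrate against $-\omega'$, where $\omega=\min\{1,R\lambda^{-\varepsilon_0}\}$. By (2.6),
$$
\langle\Psi(|\xi|)\rangle\le C\mathsf k^p+C\varepsilon_0\langle\Psi(\gamma)\rangle.
$$
Let $W$ be the weight that Lemma 2.2 assigns to $\mathsf k$. Since $\Psi(\lambda)\le R\lambda^{p-\varepsilon_0}$ and $p-\varepsilon_0<q$, we may pass to the limit in (2.7) for $(|\nabla u_j|+h)\chi_{\Omega_T}$. This gives
$$
\iint_{\Omega_T}W\langle\Psi(\gamma)\rangle\le C\iint_{\Omega_T}W\langle\Psi(|\xi|+h)\rangle\le C\iint_{\Omega_T}W\mathsf k^p+C\varepsilon_0\iint_{\Omega_T}W\langle\Psi(\gamma)\rangle.
$$
The left side is finite. For small $\varepsilon_0$ we absorb the last term and let $R\to\infty$. We obtain $\iint W\langle\gamma^p\rangle<\infty$.

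**Step 4: conclusion.** By Step 3, we can let $\lambda\to\infty$ in (6.1) and get $\langle\mathcal A(z,\xi)\cdot\xi\rangle\le\bar G\cdot\nabla u$. By monotonicity, for every $\xi_0$,
$$
0\le\big\langle(\mathcal A(z,\xi)-\mathcal A(z,\xi_0))\cdot(\xi-\xi_0)\big\rangle\le(\bar G-\mathcal A(z,\xi_0))\cdot(\nabla u-\xi_0).
$$
Letting $\xi_0\to\nabla u(z)$ along lines gives $\bar G=\mathcal A(z,\nabla u)$. Since $T$ is arbitrary, the proof is complete. ∎

## 7. Proof of Theorem 3.4

In this section $\sigma=q/(p-1)>1$, $Y=(-4,4)^n$ and $Y_0=(0,1)^n$. We write $\|\cdot\|_*$ for the norm dual to $W^{1,\sigma'}(Y)$.

A *profile* is a pair $(U,B)$ of nondecreasing $2$-Lipschitz functions on $(-\infty,1]$ such that $U(1)=B(1)=1$, and $U(w)=w$, $B(w)=0$ for $w\le0$. It parametrizes a monotone graph with a flat part. The *defect* of a Lipschitz function $w(x,t)\le1$ is
$$
f=\partial_tB(w)-\Delta_pU(w).
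$$

### 7.1. The building block

**Lemma 7.1.** *For every $\eta\in(0,1)$ there are $K$, $T_0$ and a Lipschitz function $w_0:\mathbb R^n\times[0,T_0]\to[-K,1]$, supported in $[-1,2]^n$ and with $|\{w_0(\cdot,t)>0\}|\le\eta$, that have the following property. For each profile there is $c_B\in[|B_{1/2}|,|B_1|]$ such that $w(x,t)=w_0(x,t/c_B)$ satisfies, for a.e. $t$,*
$$
1+\|f\|_*^\sigma+\int|\nabla w_+|^q\,dx\le\eta\int|\nabla w_-|^q\,dx.\tag{7.1}
$$

*Proof.* Divide $Y_0$ into cubes $Y_i$ with side $d$ and centres $x_i$, and let $\varrho\le d/4$. Let $\varsigma_i$ be a probability measure that is either uniform on $\partial B_\varrho(x_i)$, or supported in $B_\varrho(x_i)$ with density at most $C\varrho^{-n}$. The Riesz potential estimate gives
$$
\Big|\int\phi\,d\varsigma_i-d^{-n}\!\int_{Y_i}\phi\Big|\le C\int_{Y_i}|\nabla\phi|\,(|x-x_i|+\varrho)^{1-n}\,dx.
$$
By Hölder's inequality,
$$
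\Big\|\sum_ia_i\big(\varsigma_i-d^{-n}\chi_{Y_i}\big)\Big\|_*^\sigma\le C\sum_i|a_i|^\sigma\int_{|x|<nd}(|x|+\varrho)^{(1-n)\sigma}\,dx.\tag{7.2}
$$
In both cases below, $w_0$ is built from a radial function $\Theta$, and $c_B=\int_{\mathbb R^n}B(\Theta(|y|))\,dy$.

*Case $q>p$.* For large $\Lambda$ and $R$, put
$$
I(y)=\int_1^y\tau^{-\frac{n-1}{p-1}}\,d\tau,\qquad\Theta(y)=\min\{1,-\Lambda I(\min\{y,R\})\},\qquad K=\Lambda I(R).
$$
Then $\Theta=1$ for $y\le1-1/\Lambda$, $\Theta(1)=0$, and $\Theta=-K$ for $y\ge R$. For small $\rho_0$, take $d^{-n}\approx\rho_0^{p-n}$. Let $\rho(t)$ decrease from $\rho_0$ to $\rho_0/2$ according to
$$
\tfrac d{dt}\rho^n=-\mathcal J,\qquad\mathcal J=|S^{n-1}|\Lambda^{p-1}\rho^{n-p}.
$$
Put $w_0=\Theta(|x-x_i|/\rho)$ in $Y_i$. Outside $Y_0$, let $w_0$ be $-K$ times a fixed cut-off that equals $1$ on $Y_0$.

In $Y_i$, the function $\partial_tB(w)$ is radial and nonpositive, and has integral $-\mathcal J$. It is supported in the layer $1-1/\Lambda\le|x-x_i|/\rho\le1$. So it is the divergence of a radial field that vanishes on the ball enclosed by the layer and is at most $C(\Lambda/\rho)^{p-1}$ in the layer. For $\rho<|x-x_i|<R\rho$, this field equals $|\nabla w|^{p-2}\nabla w$.

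In $Y_i$, therefore, $f$ is the sum of two terms. One is the divergence of a field of size $C(\Lambda/\rho)^{p-1}$ supported in the layer. The other is $-\mathcal J\varsigma_i$, with $\varsigma_i$ uniform on $\partial B_{R\rho}(x_i)$.

We have $(n-1)\sigma>n$, $\mathcal Jd^{-n}\le C\Lambda^{p-1}$ and $d^{-n}\rho_0^{n-q}\approx\rho_0^{p-q}$. By (7.2),
$$
\|f\|_*^\sigma+\int|\nabla w_+|^q\le C\rho_0^{p-q}\Lambda^q\big(\Lambda^{-1}+R^{n-(n-1)\sigma}\big)+C(\Lambda,R),\qquad\int|\nabla w_-|^q\ge c\,\rho_0^{p-q}\Lambda^q.
$$
Choose $\Lambda$ and $R$ large, and then $\rho_0$ small.

*Case $q<p$.* Fix $\bar u\in C_c^\infty(Y_0)$ with $\bar u\le0$ and $\int|\nabla\bar u|^q\ge8/\eta$, and put $K=\max|\bar u|$. Choose $P\in C_c^\infty(Y_0;\mathbb R^n)$ with $\|\operatorname{div}P-\Delta_p\bar u\|_*\le1/2$. For small $\rho_0$, take $d^{-n}\approx\rho_0^{(p+q)/2-n}$. Put
$$
a_i=\int_{Y_i}\operatorname{div}P,\qquad\rho_i(t)^n=(3\rho_0/4)^n+a_it,\qquad\Theta(y)=\min\{1,(2-2y)_+\}.
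$$
Let $T_0$ be so small that $\rho_0/2\le\rho_i\le\rho_0$. Define
$$
w_0=\zeta\bar u+\sum_i\Theta(|x-x_i|/\rho_i(t)).
$$
Here $\zeta$ vanishes on the balls $B_{\rho_0}(x_i)$, equals $1$ outside the doubled balls, and satisfies $|\nabla\zeta|\le1/\rho_0$. As $\rho_0\to0$,
$$
\int|\nabla U(w)-\nabla\bar u|^q+|\nabla w_+|^q\le C(\bar u)\,d^{-n}\rho_0^{n-q}\approx\rho_0^{(p-q)/2}\to0.
$$
Moreover, $\partial_tB(w)=\sum a_i\varsigma_i$, with densities at most $C\rho_0^{-n}$. We have $|a_i|\le C(P)d^n$ and $d^n\le C\rho_0^{n-p}$. By (7.2),
$$
\|\partial_tB(w)-\operatorname{div}P\|_*^\sigma\le C(P)\,(d^\sigma+\rho_0^{p-q})\log(1/\rho_0)\to0.
$$
So (7.1) holds for small $\rho_0$.

In both cases $d/\rho_0\to\infty$, and the measure of $\{w_0>0\}$ tends to zero. ∎

### 7.2. A periodic solution

**Step 1: closing the cycle.** Extend $w_0$ periodically in time by three further phases:

- switch off its negative part linearly, during a short time $t_0$;
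- run its positive part backwards at speed $1/M$;
- switch the initial negative part on again, during a time $t_0$.

Put $w(x,t)=w_0(x,t/c_B)$ as before. Let $D=\iint|\nabla w_-|^q$, taken over the original phase.

While switching, $B(w)$ does not change, so the contribution to $\int(1+\|f\|_*^\sigma)\,dt$ tends to zero with $t_0$. In the original phase, $\|\partial_tB(w)\|_*^\sigma\le C\|f\|_*^\sigma+C\int|\nabla w|^q$. By (7.1), the backward phase therefore contributes at most $C(M^{1-\sigma}+M\eta)D$.

Take $M=\eta^{-1/2}$ and rename $\eta$. Over one period we obtain, for every profile,
$$
\int(1+\|f\|_*^\sigma)\,dt\le\eta\iint|\nabla U(w)|^q\,dz.\tag{7.3}
$$

**Step 2: passing to the graph of $\beta$.** Let $\mu=d\beta$, and take $K$ to be an integer. For every $\kappa>0$ there are, possibly after a reflection, $a\in\mathbb R$ and $\tau>0$ with
$$
\mu([a-K\tau,a))<\kappa\,\mu([a,a+\tau]).
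$$
Otherwise $\mu$ has no atoms, and $K$ applications of the opposite inequality show that $\mu$ is doubling.

Change variables by $u=a+\tau\tilde u$ and $b=b_a+\mu_0\tilde b$, where $b_a=\beta(a-)$ and $\mu_0=\mu([a,a+\tau])$. The new graph contains $(0,0)$ and $(1,1)$, and $\tilde b\ge-\kappa$ for $\tilde u\ge-K$.

Parametrize it as $(U_\kappa(w),B_\kappa(w))$, using $w=(\tilde u+\tilde b)/2$ on $[0,1]$ and $w=\tilde u+\tilde b/\sqrt\kappa$ on $[-K,0]$. On $[0,1]$ this agrees with a profile $(U,B)$. On $[-K,0]$,
$$
0\le B_\kappa'\le\sqrt\kappa,\qquad0\le1-U_\kappa'\le1,\qquad\int_{-K}^0(1-U_\kappa')\le\sqrt\kappa.
$$
Let $\kappa\to0$. Then $\partial_t(B_\kappa-B)(w)\to0$ uniformly, and by the coarea formula $\nabla(U_\kappa-U)(w)\to0$ in $L^q$. These limits are uniform in the profile, since $w$ depends on it only through the bounded time factor $c_B$. So for small $\kappa$, (7.3) holds for $(U_\kappa,B_\kappa)$ with $2\eta$ in place of $\eta$. From now on $f$ denotes the corresponding defect.

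**Step 3: conserving mass.** Let $x_*=(-3,\dots,-3)$. Add to $w$ the disjointly supported function
$$
w^\sharp=\min\{1,(\vartheta(t)-4|x-x_*|)_+\},\qquad2\le\vartheta(t)\le3.
$$
The derivative of $\int B(w^\sharp)\,dx$ with respect to $\vartheta$ lies between two positive constants that depend only on $n$. Also $|\int B_\kappa(w)\,dx|\le\eta+C\kappa$ is small. So we can choose a periodic $\vartheta$ that makes the total mass constant, and then $|\vartheta'|\le C|\langle f,1\rangle|\le C\|f\|_*$.

The new defect has mean zero and norm at most $C(1+\|f\|_*)$. Solve the Neumann problem for the Laplacian in $Y$ with this defect as right-hand side, and let $\tilde F$ be the gradient of the solution, extended by zero. By even reflection and the Calderón–Zygmund inequality, $\tilde F$ lies in every $L^\gamma$ with $\gamma<\infty$, and its $L^\sigma$ norm is bounded by the norm of the defect.

We now have Lipschitz, time-periodic functions $(\tilde u,\tilde b)$ with values in the normalized graph and compact support in $Y$. They satisfy
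$$
\partial_t\tilde b-\Delta_p\tilde u=\operatorname{div}\tilde F\ \text{ in }\mathbb R^{n+1},\qquad\iint|\tilde F|^\sigma\le C\eta\iint|\nabla\tilde u|^q\ \text{ over one period},\tag{7.4}
$$
with $C$ independent of $\eta$.

### 7.3. Conclusion

Undo the change of variables, and rescale space by $\ell$ and time by $\ell^p\mu_0\tau^{1-p}$. The equation is preserved, and both $|\nabla u|^q$ and $|F|^\sigma$ are multiplied by $(\tau/\ell)^q$. Tile a fixed cube $Y^*\Subset\Omega$ with copies of this block, for $1\le t\le2$.

Along the graph of $\beta$, both $u$ and $b$ are $1$-Lipschitz functions of $u+b$. Outside $Y^*$, let $u+b$ be $a+b_a$ times a fixed cut-off that equals $1$ on $Y^*$, and put $F=-|\nabla u|^{p-2}\nabla u$.

During $[1-t_*,1]$ and $[2,2+t_*]$, interpolate $u+b$ linearly from and to zero, and put
$$
F=-|\nabla u|^{p-2}\nabla u+e_1\int_{-\infty}^{x_1}\partial_tb.
$$
Set $u$, $b$ and $F$ equal to zero at all other times. The added regions contribute at most $C't_*\ell^{-q}+C'(t_*)$ to $\iint|F|^\sigma$, where $C'$ depends on the block but not on $\ell$.

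As $\ell\to0$, the quantity $\ell^q\iint_{Y^*\times(1,2)}|\nabla u|^q$ tends to a positive limit $D_*$. By (7.4),
$$
\limsup_{\ell\to0}\ \ell^q\Big(1+\iint|F|^\sigma\Big)\le C\eta D_*+C't_*.
$$
Choosing $\eta$, then $t_*$, and then $\ell$ small proves the theorem. ∎
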